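\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\allowdisplaybreaks

\begin{document}

\title{Algebraic Degree of Steiner Trees and Shortest Paths in Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A full Steiner tree is a shortest network of a prescribed trivalent shape joining $N$ points of $\R^d$. We compute its algebraic degree for every shape and every $d\geq 3$, and we do the same for the shortest path through a sequence of lines in $\R^3$. These degrees go back to Bajaj and Smith, and were known only through bounds and small cases.
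\end{abstract}

\maketitle

\section{Introduction}

A \emph{full topology} is a tree $T$ with $N$ leaves whose other $N-2$ vertices, the \emph{Steiner vertices}, have degree three. Place the leaves at \emph{terminals} $a_1,\dots,a_N\in\R^d$. The \emph{Steiner tree} with topology $T$ is obtained by choosing the positions $x_u$ of the Steiner vertices so as to minimize
\[
L=\sum_{uv\text{ edge of }T}\|x_u-x_v\|.
\]
For a nonempty open set of terminals no edge collapses. There the optimal $L^2$ is a root of an irreducible polynomial whose coefficients are polynomials over $\Q$ in the terminals. Its degree $\delta_d(T)$ is the \emph{algebraic degree} of the problem. For example, a Steiner tree on three terminals has degree $2$, the two roots coming from the two Fermat points of a triangle. In the same way, let $\pi_k$ be the degree of the squared length of the shortest path between two generic points of $\R^3$ that visits $k$ generic lines in a given order. This is the problem one must solve for a shortest path among polyhedral obstacles, once the edges at which it bends are known.

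In the plane, Melzak \cite{Mel} constructs every Steiner tree by ruler and compass. Space is different. Bajaj \cite{Baj85,Baj88}, who began the study of algebraic degrees in geometric optimization, showed that shortest paths in $\R^3$ cannot be found by radicals and that their degree can be exponential. Smith \cite{Smi} showed that Steiner trees in $\R^3$ cannot be found by radicals. Rubinstein, Thomas and Weng \cite{RTW} proved this for four terminals, and small networks with constrained terminals are treated in \cite{BTW}. Beyond such small cases we know of no exact value of either degree. This leaves two questions.

\begin{question}
What is the algebraic degree of the Steiner tree with a given full topology in $\R^d$, $d\geq 3$? Does it depend on the topology, or on $d$?
\end{question}

\begin{question}
What is the algebraic degree of the shortest path through $k$ lines in $\R^3$?
\end{question}

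We answer both. Fix $d\geq3$ and put $\kappa(a,b)=\max\{0,\,d-\max(a,b)\}$. For $0\leq i,j,k\leq d-1$ and $J=i+j+k$, define
\begin{align}
S_J(r)&=\sum_{b=0}^{r-1}\bigl(\kappa(J+1-b,b)+\kappa(J-b,b+1)+2\kappa(J+1-b,b+1)\bigr),\nonumber\\
m(i,j,k)&=\kappa(J,1)-\kappa(J+2,0)+S_J(J)-S_J(i)-S_J(j)-S_J(k),\label{eq:m}
\end{align}
and set $m(i,j,d)=0$. On the group $\Z^d$ with basis $y_0,\dots,y_{d-1}$ define a commutative, nonassociative product by
\begin{equation}\label{eq:product}
y_i*y_j=\sum_{k=0}^{d-1}\bigl(m(i,j,d-1-k)-m(i,j,d-k)\bigr)\,y_k .
\end{equation}

\begin{thm}\label{thm:main}
Let $d\geq3$. Root the full topology $T$ at any leaf, write $y_0$ at each of the other leaves, and multiply these elements by $*$ in the order prescribed by $T$. Then $\delta_d(T)$ is $2^{N-2}$ times the sum of the coefficients of the result.
\end{thm}

Let $F_1=F_2=1,\ F_3=2,\dots$ be the Fibonacci numbers. A \emph{caterpillar} is a full topology whose Steiner vertices form a path.

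\begin{thm}\label{thm:fib}
For the caterpillar with $N\geq3$ leaves, $\delta_3(T)=2^{N-2}F_{2N-5}$. For every full topology with $N\geq 3$ leaves and every $d\geq3$, we have $\delta_d(T)\geq 2^{2N-5}$.
\end{thm}

\begin{thm}\label{thm:paths}
The shortest path through $k$ lines in $\R^3$ has degree $\pi_k=2^kF_{k+1}$.
\end{thm}

Theorems \ref{thm:main} and \ref{thm:fib} are proved in Section 4, and Theorem \ref{thm:paths} in Section 5. Melzak's construction replaces two sibling terminals by one point. We replace them by a formal combination of affine subspaces whose normal lines have the same cohomology class. Counting common normals by intersection theory is classical; see \cite{DEW} for varieties in general position with respect to the isotropic quadric. Our families of lines are not in such a position, so the intersections at infinity have to be excluded by hand.

\section{Stationary Trees}

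In this section we complexify the problem and turn the degree into a count of points.

Let $V=\C^d$, with the bilinear form $v\cdot w=\sum v_iw_i$ and $Q(v)=v\cdot v$. A vector is a \emph{unit vector} if $Q(v)=1$ and \emph{isotropic} if $Q(v)=0$. The isotropic directions form a smooth quadric $\cQ\subset\PP(V)$. A \emph{$j$-flat} is an affine subspace $A=a+\bar A$ of dimension $j$, where $0\leq j\leq d-1$ and $\bar A$ is linear. The group of \emph{motions} is $SO(V)\ltimes V$. We use Bertini's theorem and the following result.

\begin{thm}[Kleiman \cite{Kle}]\label{thm:kleiman}
Let a connected complex algebraic group act transitively on a variety $W$, and let $M_1,M_2$ be varieties mapping to $W$. For generic $g$, the fiber product $M_1\times_W gM_2$ is empty or has dimension $\dim M_1+\dim M_2-\dim W$. If $M_1,M_2$ are smooth, the two maps are transverse.
\end{thm}

The induction requires terminals that are flats.

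\begin{dfn}
A stationary tree with topology $T$ on flats $A_1,\dots,A_N$ consists of a point $x_u\in V$ for each vertex, and a unit vector $e_{uv}=-e_{vu}$ and a number $\ell_{uv}=\ell_{vu}$ for each edge, such that
\begin{itemize}
\item $x_v-x_u=\ell_{uv}e_{uv}$ for each edge;
\item $\sum_v e_{uv}=0$ at each Steiner vertex $u$;
\item $x_i\in A_i$ and $e_i\perp\bar A_i$ at each leaf $i$, where $e_i$ is the unit vector leaving $i$.
\end{itemize}
Its length is $L=\sum\ell_{uv}$, summed over the edges.
\end{dfn}

Changing the signs of all $e_{uv}$ and $\ell_{uv}$ is a free involution on stationary trees.

\begin{lem}\label{lem:total}
The stationary trees on variable flats of dimensions $j_1,\dots,j_N$ form a smooth irreducible variety $\cS$ of the same dimension as the space of such flats.
\end{lem}
\begin{proof}
Choose the unit vector on one edge. If $e$ is one of the vectors leaving a Steiner vertex, the other two are $-e/2\pm w$ with $w\perp e$ and $Q(w)=3/4$. This is a smooth irreducible quadric of dimension $d-2\geq1$. After all the unit vectors, choose the $2N-3$ numbers $\ell_{uv}$, one point $x_u$, and the subspaces $\bar A_i\subset e_i^\perp$. The dimension is
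\[
(d-1)+(N-2)(d-2)+(2N-3)+d+\sum j_i(d-1-j_i)=\sum (j_i+1)(d-j_i).\qedhere
\]
\end{proof}

Thus generic flats carry finitely many stationary trees, each of multiplicity one. Let $\delta(T;j_1,\dots,j_N)$ be half their number.

\begin{prop}\label{prop:degree}
We have $\delta_d(T)=\delta(T;0,\dots,0)$, and $\delta_d(T)\geq\delta_3(T)$.
\end{prop}
\begin{proof}
First we make an observation. Suppose that vectors $z_u$ vanish at the leaves and satisfy $z_v-z_u\in\C e_{uv}$ on every edge. Then all $z_u$ vanish. Indeed, two edge directions at a Steiner vertex are independent, so $z$ vanishes there as soon as it vanishes at two neighbors.

Let the terminals be points $a=(a_1,\dots,a_N)$. By convexity, the Steiner trees with no collapsed edge are the real points of $\cS$ with all $\ell_{uv}>0$. Such points exist by the construction in Lemma \ref{lem:total}. By the observation, the Hessian of the length is positive definite at each of them. So $\cS\to V^N$ is \'etale there, and in particular dominant.

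On $\cS$ we have $d\ell_{uv}=e_{uv}\cdot(dx_v-dx_u)$, hence $dL=-\sum e_i\cdot da_i$. The derivatives of an algebraic function lie in the field that it generates, so $\C(a,L)$ contains the $e_i$, and therefore all $e_{uv}$. These determine the $x_u$ and $\ell_{uv}$ by linear equations, which have a unique solution by the observation. Thus $\C(a,L)=\C(\cS)$, and $\C(a,L^2)$ is the fixed field of the involution. It has degree $\delta(T;0,\dots,0)$ over $\C(a)$. The degree over $\Q(a)$ is the same, because $\cS$ is defined over $\Q$ and irreducible over $\C$.

Finally, the variety $\cS$ for $\C^3$ lies in the one for $\C^d$. It is irreducible and meets the \'etale locus of the latter. Hence all $2\delta_3(T)$ stationary trees on generic terminals in $\C^3$ persist when the terminals move in $\C^d$.
\end{proof}

By Hilbert's irreducibility theorem in the form of \cite{Eke}, the number $L^2$ has degree exactly $\delta_d(T)$ over $\Q$ for a dense set of rational terminals in the region where no edge collapses.

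We now cut a tree along an edge. Each half sends out a family of lines.

\begin{dfn}
A front is a smooth variety $M$ of pure dimension $d-1$, possibly empty or reducible, with regular maps $e,x:M\to V$ and $h:M\to\C$ such that
\[
Q(e)=1,\qquad dh=x\cdot de .
\]
The lines $x+\C e$ are its normals.
\end{dfn}

A motion $v\mapsto Rv+b$ acts on fronts by $(e,x,h)\mapsto(Re,\,Rx+b,\,h+b\cdot Re)$.

\begin{eg}\label{eg:branch}
A branch is one of the two halves of a full topology cut along an edge. Fix generic flats $A_i=a_i+\bar A_i$ at its leaves. Let $M$ be the set of solutions of the stationarity conditions on the branch. Let $x$ be the position of the vertex next to the cut, and $e$ the unit vector leaving it along the cut edge. The count in Lemma \ref{lem:total} and generic smoothness show that $M$ is smooth of pure dimension $d-1$. Put $h=\sum a_i\cdot e_i$. Then $dh=\sum x_i\cdot de_i$, and this sum telescopes to $x\cdot de$, because $(x_v-x_u)\cdot de_{uv}=0$ on every edge. So $M$ is a front.

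We write $M_j$ for the front of a single $j$-flat, and $M_{ij}$ for the front of a cherry, that is, of an $i$-flat and a $j$-flat joined at one Steiner vertex.
\end{eg}

\section{Normals at Infinity}

In this section we show that common normals of two fronts can be counted in cohomology if one of them is tame (Proposition \ref{prop:bezout}). We then check that cherries are tame (Proposition \ref{prop:tame}) and deduce a rule for removing a cherry (Corollary \ref{cor:prune}).

Let $\LL$ be the variety of pairs $(\xi,[p:p_0])$ with $\xi\in\PP(V)$ and $[p:p_0]\in\PP(V/\xi\oplus\C)$. It is a $\PP^{d-1}$-bundle over $\PP^{d-1}$, so $H^{2d-2}(\LL,\Q)$ has dimension $d$. A point with $p_0=1$ is the affine line through $p$ with direction $\xi$. The non-isotropic affine lines form an open set $\LL^\circ$. Its complement is the union of
\begin{align*}
O_1&=\{p_0\neq0,\ Q(\xi)=0\}, & O_3&=\{p_0=0,\ Q(\xi)=0,\ p\cdot\xi=0\},\\
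O_2&=\{p_0=0,\ Q(\xi)\neq0\}, & O_4&=\{p_0=0,\ Q(\xi)=0,\ p\cdot\xi\neq0\}.
\end{align*}
Motions act transitively on $\LL^\circ$ and on $O_1$. On $O_2$ we represent $p$ by a vector orthogonal to $\xi$. The covector $p\cdot d\xi$ then identifies $O_2$ and $O_3$ with the projectivized cotangent bundles of $\PP(V)\smallsetminus\cQ$ and of $\cQ$.

The normals of a front define a map $\varphi:M\to\LL^\circ$. Extend it to a smooth compactification $\overline M$, and put
\[
[M]=\tfrac12\varphi_*[\overline M]\in H^{2d-2}(\LL,\Q).
\]
We call $M$ \emph{tame} if $\varphi(\overline M)$ does not meet $O_4$. This property is invariant under motions.

After blowing up $\overline M$, any irreducible closed subvariety of $\varphi(\overline M)\cap\{p_0=0\}$ is the image of a prime divisor $D$. Such a divisor gives an ultrametric absolute value $|f|=2^{-\ord_Df}$. For a vector of functions, $|\cdot|$ denotes the maximum over the coordinates.

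\begin{lem}\label{lem:divisor}
Let $D\subset\overline M$ be a prime divisor with $\varphi(D)\subset\{p_0=0\}$. If its generic point maps to $O_4$, then
\begin{equation}\label{eq:wild}
|h|=|x\wedge e|>|e|>1 .
\end{equation}
Otherwise the tautological form $p\cdot d\xi$ vanishes on a dense open subset of $\varphi(D)$.
\end{lem}
\begin{proof}
Let $\tau$ be a local equation of $D$ at its generic point. Write $e=\tau^{-a}\xi$ and $x\equiv\tau^{-b}p$ modulo $e$, where $\xi$ and $p$ are regular and are linearly independent on $D$. Here $a\geq0$ because $Q(e)=1$, and $b>0$ because $p_0=0$ on $D$. If $a=0$ we take $p\perp\xi$. Then
\[
dh=\tau^{-a-b}\Bigl(p\cdot d\xi-a\,(p\cdot\xi)\frac{d\tau}{\tau}\Bigr).
\]
It follows that $h=\tau^{-a-b}g$ with $g$ regular, and
\[
dg-(a+b)\,g\,\frac{d\tau}{\tau}=p\cdot d\xi-a\,(p\cdot\xi)\frac{d\tau}{\tau}.
\]
Taking residues gives $(a+b)g=a\,(p\cdot\xi)$ on $D$. If $p\cdot\xi\neq0$ on $D$, then $a>0$ and $g$ is a unit. This is the case of $O_4$, and \eqref{eq:wild} follows. Otherwise $g$ and $p\cdot\xi$ are both divisible by $\tau$, and pulling the last equation back to $D$ gives $p\cdot d\xi=0$.
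\end{proof}

\begin{prop}\label{prop:bezout}
Let $M,M'$ be fronts, with $M$ tame. For a generic motion $g$, the number of points of $M\times gM'$ at which the two normals coincide is $4\,[M]\cdot[M']$.
\end{prop}
\begin{proof}
Over $\LL^\circ$, Theorem \ref{thm:kleiman} shows that $\overline M$ and $g\overline{M'}$ meet transversely, and only in points of $M\times gM'$. The group of motions is connected, so $g$ acts trivially on cohomology. It remains to show that the two images do not meet in any $O_i$.

They do not meet in $O_4$, since $M$ is tame. The orbit $O_1$ has dimension $2d-3$ and each image meets it in dimension at most $d-2$. By Theorem \ref{thm:kleiman} they do not meet in $O_1$.

Let $W$ be an irreducible subvariety of one of the images, contained in $O_2$ or in $O_3$. By Lemma \ref{lem:divisor} the tautological form vanishes generically on $W$. So a dense open subset of $W$ lies in the projectivized conormal bundle of a smooth open part of the projection of $W$. By induction on dimension, the trace of each image on $O_2$ or $O_3$ is covered by the projectivized conormal bundles of finitely many smooth locally closed subvarieties of the base. Both bases are homogeneous under $SO(V)$, and translations act trivially on $O_2$ and $O_3$. For generic $g$ the two finite families of subvarieties are therefore transverse. Transverse subvarieties have no common nonzero conormal vector.
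\end{proof}

\begin{prop}\label{prop:tame}
For generic flats, the fronts $M_j$ and $M_{ij}$ are tame.
\end{prop}
\begin{proof}
We show that \eqref{eq:wild} is impossible. For $M_j$ we have $h=a\cdot e$, so $|h|\leq|e|$. On $M_{ij}$ we have
\[
e=e_1+e_2,\qquad x=x_1+\ell_1e_1=x_2+\ell_2e_2,\qquad e_1\cdot e_2=-\tfrac12,\qquad e_1\cdot e=e_2\cdot e=\tfrac12 .
\]
If $i+j\geq d$, then $\bar A_1^\perp\cap\bar A_2^\perp=0$. So $e_1,e_2$ are linear functions of $e$, and again $|h|\leq|e|$.

Let $i+j<d$ and assume \eqref{eq:wild}. The subspace $W=\bar A_1\oplus\bar A_2$ is nondegenerate. Write $v=v'+v''$ with $v'\in W^\perp$ and $v''\in W$. After a translation, $A_2=\bar A_2$ and $A_1=a+\bar A_1$ with $a\in W^\perp$, so that $h=a\cdot e_1'$. Put
\[
\eta=|e''|,\qquad \rho=|e_1'|,\qquad \lambda=\max(|\ell_1|,|\ell_2|).
\]
From $|h|>|e|$ we get $\rho=|e_2'|>|e|\geq\eta$. The vectors $e_1'',e_2''$ lie in the independent subspaces $W\cap\bar A_1^\perp$ and $W\cap\bar A_2^\perp$, so both have norm at most $\eta$. The vectors $x_1'',x_2''$ lie in the independent subspaces $\bar A_1,\bar A_2$ and differ by $\ell_2e_2''-\ell_1e_1''$. Hence $|x''|\leq\lambda\eta$.

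The other component of $x$ is $x'=a+\ell_1e_1'=\ell_2e_2'$. Pairing $a=\ell_2e_2'-\ell_1e_1'$ with $e$ and with $e_1$ gives
\begin{equation}\label{eq:two}
\bigl|a\cdot e-\tfrac12(\ell_2-\ell_1)\bigr|\leq\lambda\eta^2,\qquad
\bigl|h+\ell_1+\tfrac12\ell_2\bigr|\leq\lambda\eta^2 .
\end{equation}
The second inequality implies $|e|<|h|\leq\lambda|e|^2$, so $\lambda|e|>1\geq|a|$. The identity $(\ell_1+\ell_2)e_1'=\ell_2e'-a$ now gives $|\ell_1+\ell_2|\leq\lambda|e|/\rho<\lambda$. Therefore $|\ell_2|=|\ell_2-\ell_1|=\lambda$. By the first inequality in \eqref{eq:two}, $\lambda\leq\max(|e|,\lambda\eta^2)$. By the second, and since $|h|>|e|$, we conclude that $|h|\leq\lambda\eta^2$. In particular $\lambda\eta>0$.

The component of $x\wedge e$ in $W^\perp\otimes W$ is $x'\wedge e''+x''\wedge e'$. Its first term has norm $\lambda\rho\eta$, and its second has norm at most $\lambda\eta|e|$, which is smaller. Thus $|x\wedge e|\geq\lambda\rho\eta>\lambda\eta^2\geq|h|$, contradicting \eqref{eq:wild}.
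\end{proof}

Let $t(i,j,k)$ be the number $\delta(T;i,j,k)$ for the topology with three leaves, and put $t(i,j,d)=0$.

\begin{cor}\label{cor:prune}
The classes $[M_0],\dots,[M_{d-1}]$ are a basis of $H^{2d-2}(\LL,\Q)$. If a class has intersection number $u_k$ with $[M_k]$, and $u_d=0$, then it equals
\begin{equation}\label{eq:expand}
\sum_{k=0}^{d-1}(u_{d-1-k}-u_{d-k})\,[M_k].
\end{equation}
If $T'$ is obtained from $T$ by replacing a cherry with a single leaf, then
\[
\delta(T;i,j,\dots)=\sum_{k=0}^{d-1}\bigl(t(i,j,d-1-k)-t(i,j,d-k)\bigr)\,\delta(T';k,\dots).
\]
\end{cor}
\begin{proof}
Cut any full topology into two branches with fronts $M,M'$. A stationary tree is a point of $M\times M'$ with equal normals and opposite vectors $e$. By the sign involution, these are half of the points with equal normals. Applying a generic motion to the flats of one branch keeps the whole set of flats generic. So Proposition \ref{prop:bezout} gives
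\begin{equation}\label{eq:glue}
\delta=[M]\cdot[M']\qquad\text{whenever $M$ is tame.}
\end{equation}

A generic $i$-flat and $j$-flat have one common perpendicular if $i+j\leq d-1$, and none otherwise. Hence $[M_i]\cdot[M_j]$ is $1$ or $0$ accordingly. This matrix is invertible, and inverting it gives the first two claims. By \eqref{eq:glue} we also have $[M_{ij}]\cdot[M_k]=t(i,j,k)$. Let $M'$ be the front of the complement of the cherry in $T$. Then $\delta(T;i,j,\dots)=[M_{ij}]\cdot[M']$ and $\delta(T';k,\dots)=[M_k]\cdot[M']$, by Proposition \ref{prop:tame}. Expand $[M_{ij}]$ by \eqref{eq:expand}.
\end{proof}

\section{Trees on Three Flats}

In this section we compute $t(j_0,j_1,j_2)$. We express it as a Chern number of logarithmic differentials, in the manner of \cite{CHKS}.

Let $\omega$ be a primitive cube root of unity. Three vectors with sum zero can be written uniquely as $e_k=\omega^k\xi_++\omega^{-k}\xi_-$, for $k=0,1,2$. The values $Q(e_k)$ are all equal exactly when $\xi_+$ and $\xi_-$ are isotropic, and the common value is then $2\,\xi_+\cdot\xi_-$. So the triples of unit vectors with sum zero, taken up to sign, form the variety
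\[
U=\{[\xi_+:\xi_-]\in\PP(V\oplus V):\ Q(\xi_+)=Q(\xi_-)=0,\ \xi_+\cdot\xi_-\neq0\}.
\]
We compactify $U$ in three steps.

First, let $B$ be the blow-up of $\cQ\times\cQ$ along the diagonal, with exceptional divisor $E$. In stereographic coordinates $s_\pm\in\C^{d-2}$, the function $\xi_+\cdot\xi_-$ is a nondegenerate quadratic form in $s_+-s_-$. Its divisor on $B$ is therefore $2E+D$, where $D$ is smooth and transverse to $E$, and empty if $d=3$. Let $\alpha,\beta$ be the two hyperplane classes, $\varepsilon$ the class of $E$, and $\gamma=\alpha-\varepsilon$.

Second, let $P=\PP(\cO(-\alpha)\oplus\cO(-\beta))\to B$, and let $H$ be the hyperplane class of $\PP(V\oplus V)$. Then $U$ is the complement in $P$ of the two sections $\xi_\pm=0$ and of the fibers over $E\cup D$.

Third, $e_k$ vanishes along a section $K_k$ of $P|_E$. In the coordinates above, the components of $e_k$ generate the ideal $(\tau,v)$ of $K_k$, where $\tau$ is an equation of $E$ and $v$ is a fiber coordinate. The $K_k$ are disjoint from each other and from the sections $\xi_\pm=0$. Hence $H=\alpha$ on $K_k$, and $K_k$ has trivial normal bundle in $P|_E$. Let $\tilde P$ be the blow-up of $P$ along the $K_k$, with exceptional divisors $G_k$. Then $\partial=\tilde P\smallsetminus U$ has simple normal crossings, and $[e_k]$ is a morphism $\tilde P\to\PP(V)$ with hyperplane class $H-G_k$.

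\begin{lem}\label{lem:chern}
We have
\[
t(j_0,j_1,j_2)=\int_{\tilde P}\frac{c}{1-H}\prod_{k=0}^2(1+G_k)\Bigl(\frac{H-G_k}{1-H+G_k}\Bigr)^{j_k},
\]
where
\[
c=\frac{(1-\beta)^d(1-\gamma)^d}{(1-2\beta)(1+\varepsilon)(1-\alpha-\gamma)(1-\alpha-\beta+2\varepsilon)} .
\]
\end{lem}
\begin{proof}
The conditions $e_k\perp\bar A_k$ cut out a subvariety $\tilde P_j$ by $j_k$ generic divisors of class $H-G_k$, for each $k$. The linear form $\Lambda=\sum a_k\cdot e_k$ defines a generic divisor of class $H$. By Bertini's theorem $\tilde P_j$ is smooth, and $\partial\cup\{\Lambda=0\}$ has normal crossings on it.

The stationarity conditions are the Lagrange multiplier equations for $\Lambda$ on the unit triples with sum zero and $e_k\perp\bar A_k$. There is no critical point with $\Lambda=0$, since that divisor is smooth. So $t$ counts the zeros of $d\log(\Lambda^2/(\xi_+\cdot\xi_-))$, and they are simple by Lemma \ref{lem:total}. This form has a nonzero residue along every component of $\partial\cup\{\Lambda=0\}$. As a section of the logarithmic cotangent bundle of $\tilde P_j$, it therefore has no zeros on that divisor, and $t$ is the top Chern number of the bundle. By the conormal and residue sequences, it suffices to prove
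\[
c(\Omega_{\tilde P}(\log\partial))=c\,(1+G_0)(1+G_1)(1+G_2).
\]

The normal bundle of the diagonal is the restriction of the tangent bundle of the first factor. The blow-up formula \cite[Theorem 15.4]{Ful} then reads
\[
c(\Omega_B)=(1-\varepsilon)\,c(\mathrm{pr}_1^*\Omega_\cQ\otimes\cO(E))\,c(\mathrm{pr}_2^*\Omega_\cQ).
\]
In $K$-theory, $\Omega_\cQ=d\,\cO(-1)-\cO-\cO(-2)$. Dividing by $(1-\varepsilon)(1-[D])$, where $[D]=\alpha+\beta-2\varepsilon$, we find $c(\Omega_B(\log(E+D)))=c$. The passage to $P$ adds a trivial line bundle. Finally, in the chart $v=\tau v'$ of $\tilde P$, the logarithmic forms pulled back from $P$ are generated by $d\tau/\tau$, by $\tau\,dv'$, and by forms in the remaining coordinates. They form a subsheaf of $\Omega_{\tilde P}(\log\partial)$. The quotient is a line bundle on $G_k$, generated by $dv/\tau$ in this chart and by $dv/v$ in the other. It is $\cO_{G_k}(G_k)$, whose total Chern class is $1+G_k$.
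\end{proof}

\begin{prop}\label{prop:three}
We have $t(j_0,j_1,j_2)=2\,m(j_0,j_1,j_2)$.
\end{prop}
\begin{proof}
Let $J=j_0+j_1+j_2$ and
\[
X=\frac{\alpha}{1-\alpha},\qquad Y=\frac{\beta}{1-\beta},\qquad Z=\frac{\gamma}{1-\gamma},\qquad R=1+2X+XZ,
\]
so that $(1+\varepsilon)/\varepsilon=R/(X-Z)$. Write $\sigma_r(X,Y)=\sum_{a+b=r}X^aY^b$, with $\sigma_{-1}=0$, and $\Delta(X,Y)=(1-X)(1-Y)(1-XY)$.

\emph{Pushing forward to $B$.} Let $\Phi(H)=H^J/(1-H)^{J+1}$. Since the $G_k$ are disjoint, the integrand of Lemma \ref{lem:chern} is $c\,(\Phi(H)+\sum_k g_k(G_k))$, where $g_k$ is the power series with
\[
g_k(\varepsilon)=(1+X)X^{J-j_k}\bigl((1+\varepsilon)Z^{j_k}-X^{j_k}\bigr).
\]
The class $\Phi(H)$ pushes forward to $(\Phi(\alpha)-\Phi(\beta))/(\alpha-\beta)$. The normal bundle of $K_k$ has total Chern class $1+\varepsilon$. So $G_k$ pushes forward to $0$, and $G_k^r$ to $-\varepsilon^{r-1}$ for $r\geq2$. Thus $g_k(G_k)$ pushes forward to $g_k'(0)-g_k(\varepsilon)/\varepsilon$. We obtain $t=\int_Bc\,\Psi$, with
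\[
\Psi=\frac{\Phi(\alpha)-\Phi(\beta)}{\alpha-\beta}
+(1+X)R\sum_kX^{J-j_k}\sigma_{j_k-1}(X,Z)-J(1+X)^3X^{J-1}.
\]
At $\varepsilon=0$ the last two terms cancel. At $\beta=\alpha$, since $\Phi(\alpha)=X^J(1+X)$ and $dX/d\alpha=(1+X)^2$, we have
\begin{equation}\label{eq:psi}
\Psi|_{\beta=\alpha}=(1+X)^2X^J+(1+X)R\sum_kX^{J-j_k}\sigma_{j_k-1}(X,Z).
\end{equation}

\emph{Integrating over $B$.} On $\cQ$, integration is the residue against $2\alpha\,d\alpha/\alpha^d$. The divisor $E$ is the projectivization of the bundle $\xi^\perp/\xi$ over $\cQ$, with hyperplane class $\gamma$. That bundle has Segre class $1-\alpha^2$, so integration along the fibers is the residue against $(\gamma^2-\alpha^2)\,d\gamma/\gamma^d$. Write a power series $f$ in $\alpha,\beta,\varepsilon$ as $f|_{\varepsilon=0}$ plus a multiple of $\varepsilon=\alpha-\gamma$. Then
\[
\int_Bf=\int_{\cQ\times\cQ}f|_{\varepsilon=0}\;-\;\Res\, f|_{\beta=\alpha}\,\frac{2\alpha(\alpha+\gamma)\,d\alpha\,d\gamma}{\alpha^d\gamma^d}.
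\]
Here we used $d\geq3$, so that $f|_{\varepsilon=0}$ contributes nothing to the residue in $\gamma$. Change variables by means of
\begin{gather*}
\frac{2\alpha\,d\alpha}{1-2\alpha}=\frac{2X\,dX}{(1-X)(1+X)^2},\qquad
(\alpha-\beta)(1-\alpha-\beta)=\frac{(X-Y)(1-XY)}{(1+X)^2(1+Y)^2},\\
\frac{(\alpha+\gamma)\,d\gamma}{(1+\varepsilon)(1-\alpha-\gamma)(1-2\gamma)}=\frac{(1+X)(X+Z+2XZ)\,dZ}{R\,(1-Z)(1-XZ)} .
\end{gather*}
With square brackets denoting coefficients, the result is
\[
\frac t2=2\,[X^{d-2}Y^{d-2}]\,\frac{\sigma_{J-1}(X,Y)+\sigma_J(X,Y)}{\Delta(X,Y)}
-[X^{d-2}Z^{d-1}]\,\frac{(X+Z+2XZ)\,\Psi|_{\beta=\alpha}}{(1+X)\,R\,\Delta(X,Z)} .
\]

\emph{Extracting coefficients.} Consider the first term of \eqref{eq:psi}. The coefficient of $X^r$ in $(X+Z+2XZ)/(R(1-XZ))$ is a polynomial in $Z$ of degree at most $r+1$. For $r\leq d-2$, dividing it by $1-Z$ and taking the coefficient of $Z^{d-1}$ amounts to setting $Z=1$. So this term contributes
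\[
-[X^{d-2}]\,\frac{X^J(1+X)}{(1-X)^2}=-\kappa(J+1,0)-\kappa(J+2,0).
\]
For the other terms, use $[X^{d-1}Y^{d-1}]\,X^aY^b/\Delta(X,Y)=\kappa(a,b)$. This gives
\[
\frac t2=2\!\!\sum_{\substack{a,b\geq1\\ a+b\in\{J+1,J+2\}}}\!\!\kappa(a,b)\;-\;\kappa(J+1,0)-\kappa(J+2,0)-\sum_kS_J(j_k).
\]
Comparing with the definition of $S_J$, the first term on the right equals $S_J(J)+\kappa(J,1)+\kappa(J+1,0)$. This is \eqref{eq:m}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:degree} we must compute $\delta(T;0,\dots,0)$. By Corollary \ref{cor:prune} and Proposition \ref{prop:three}, a cherry with flats of dimensions $i,j$ may be replaced by the formal combination $2\,y_i*y_j$, where $y_k$ stands for a $k$-flat. After $N-2$ such steps we are left with the root, which is a point, and a combination of flats. A point has exactly one common perpendicular with a generic flat of any dimension.
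\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fib}]
For $d=3$ the nonzero values of $m$, up to symmetry, are
\[
m(0,0,0)=m(0,0,2)=m(0,1,2)=1,\quad m(0,0,1)=m(1,1,1)=2,\quad m(0,1,1)=4 .
\]
In the basis $\mathbf f=y_0$, $\mathbf g=y_1-y_2$, $\mathbf p=y_2$, the product \eqref{eq:product} becomes
\begin{align*}
\mathbf f*\mathbf f&=\mathbf f+\mathbf g, & \mathbf f*\mathbf g&=\mathbf f+2\mathbf g, & \mathbf f*\mathbf p&=\mathbf g+\mathbf p,\\
\mathbf g*\mathbf g&=2\mathbf g+2\mathbf p, & \mathbf g*\mathbf p&=\mathbf p, & \mathbf p*\mathbf p&=0 .
\end{align*}
The sum of coefficients in Theorem \ref{thm:main} takes the values $1,0,1$ on $\mathbf f,\mathbf g,\mathbf p$. For a caterpillar rooted at one end we multiply $\mathbf f$ by $\mathbf f$ a total of $N-2$ times. By induction the result is $F_{2N-5}\mathbf f+F_{2N-4}\mathbf g$. This proves the first claim.

For any topology, all coefficients in this basis are nonnegative. Let $w$ be the sum of the coefficients of $\mathbf f$ and $\mathbf g$. The table shows that $w(u*v)\geq2w(u)w(v)$, so a branch with $r$ leaves has $w\geq2^{r-1}$. It also shows that the coefficients of $\mathbf f$ and $\mathbf p$ in $u*v$ add up to at least $w(u)w(v)$. Applying this to the last product gives $\delta_3(T)\geq2^{N-2}2^{N-3}$. Proposition \ref{prop:degree} extends the bound to all $d\geq3$.
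\end{proof}

\begin{eg}
The degrees $\delta_d(T)$ for at most six terminals are as follows.
\[
\begin{array}{c|ccccc}
 & N=3 & N=4 & N=5 & N=6,\ \text{caterpillar} & N=6,\ \text{three cherries}\\ \hline
d=3 & 2 & 8 & 40 & 208 & 192\\
d=4 & 2 & 8 & 48 & 320 & 304\\
d=5 & 2 & 8 & 48 & 336 & 320
\end{array}
\]
So the degree depends on both the dimension and the topology. For four terminals in $\R^3$, the length is a critical distance between two circles, and we recover the known degree $8$ of that problem \cite{Nef}.
\end{eg}

\section{Shortest Paths}

We now apply Proposition \ref{prop:bezout} to paths. Let $d=3$. Fix flats $A,A'$ and lines $B_i=b_i+\C n_i$ for $1\leq i\leq k$.

\begin{dfn}
A stationary path consists of points $x_0\in A$, $x_i\in B_i$, $x_{k+1}\in A'$, unit vectors $e_0,\dots,e_k$ and numbers $\ell_0,\dots,\ell_k$ with
\[
x_{i+1}-x_i=\ell_ie_i,\qquad e_0\perp\bar A,\qquad e_k\perp\bar A',\qquad 0\neq e_i-e_{i-1}\perp n_i .
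\]
\end{dfn}

Choose the $e_i$, then the directions $n_i$, the $\ell_i$, the point $x_0$, and $\bar A,\bar A'$. This shows that stationary paths on variable flats and lines form a smooth irreducible variety. It has the dimension of the space of data, which is $4k+6$ when $A$ and $A'$ are points.

In that case the proof of Proposition \ref{prop:degree} carries over. Generically $n_i$ is not parallel to $e_{i-1}$. Then vectors $z_i\in\C n_i$ with $z_0=0$ and $z_i-z_{i-1}\in\C e_{i-1}$ all vanish, which replaces the observation made there. The derivatives of $L=\sum\ell_i$ under translations of $A$ and of $B_i$ are $-e_0$ and $e_{i-1}-e_i$, so $L$ generates the function field. Hence $\pi_k$ is half the number of stationary paths on generic data.

An initial piece $(A,B_1,\dots,B_s)$ defines a front, with
\[
e=e_s,\qquad x=x_s,\qquad h=a\cdot e_0+\sum_{i=1}^s b_i\cdot(e_i-e_{i-1}),
\]
by the same telescoping as in Example \ref{eg:branch}. So does a final piece, read backwards. Let $N_j$ be the front of a generic $j$-flat followed by one generic line.

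\begin{lem}\label{lem:mirror}
The fronts $N_j$ are tame, and
\[
\bigl([N_i]\cdot[M_j]\bigr)_{0\leq i,j\leq2}=\begin{pmatrix}2&4&2\\4&4&2\\2&2&0\end{pmatrix}.
\]
\end{lem}
\begin{proof}
Take $B_1=\C n$ with $Q(n)=1$. Write $x_1=zn$ and $q=n\cdot e_0=n\cdot e_1$. If $A$ is a plane, $e_0$ is locally constant. Otherwise $e_0$ lies in a fixed plane $\Pi$, namely $\bar A^\perp$ if $A$ is a line and the span of $a$ and $n$ if $A$ is the point $a$. Let $u$ be the orthogonal projection of $n$ to $\Pi$, let $r=Q(u)$, and let $w\in\Pi$ be a unit vector orthogonal to $n$. Then
\[
e_0=\frac qr\,u+s\,w,\qquad s^2=1-\frac{q^2}{r}.
\]
Here $r=1$ for a point, and $r$ is generic for a line. In all cases $|e_0|\leq|e_1|$ along any divisor. So $|h|\leq|e|$, and $N_j$ is tame by Lemma \ref{lem:divisor}.

As in \eqref{eq:glue}, the entries of the matrix are therefore half the numbers of stationary paths with $k=1$. Let $A$ be a point or a line. A normal to $A$ with direction $e_0$ passes through $zn$ exactly when $zn-a$ is orthogonal to the vector $su-qw$, which spans $\Pi\cap e_0^\perp$. This means $z=\mu+\nu q/s$, with generic constants $\mu,\nu$.

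If $A'$ is also a point or a line, we must solve
\[
\frac{\nu q}{s}-\frac{\nu'q}{s'}=\mu'-\mu\qquad\text{on the curve}\qquad s^2=1-\frac{q^2}r,\quad s'^2=1-\frac{q^2}{r'} .
\]
Translating $A$ along $n$ changes $\mu$ only. So the number of solutions is the degree of the function on the left, and none of them is among the finitely many points with $e_0=e_1$. For two points, the curve consists of the two conics $s'=\pm s$, and the degree is $2$ on each. Otherwise $r\neq r'$, and the function has eight simple poles, at $s=0$ and at $s'=0$. This gives the upper left $2\times2$ block.

If $A'$ is a plane, there are two choices of $e_1$, and each fixes $q$. Each then gives two paths if $A$ is a point or a line, and none if $A$ is a generic plane. The last row follows by reversing the path.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:paths}]
Cut the path between $x_1$ and $x_2$. Since $N_j$ is tame, the argument of Corollary \ref{cor:prune} lets us replace the pair $(A,B_1)$ by the combination of flats that represents $[N_j]$. Write $y_j$ for $[M_j]$. By Lemma \ref{lem:mirror} and \eqref{eq:expand},
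\[
[N_0]=2y_0+2y_1-2y_2,\qquad [N_1]=2y_0+2y_1,\qquad [N_2]=2y_1 .
\]
With $\mathbf f=y_0$ and $\mathbf g=y_1-y_2$ as before, removing one line acts by $\mathbf f\mapsto2(\mathbf f+\mathbf g)$ and $\mathbf g\mapsto2\mathbf f$. Removing all $k$ lines turns $\mathbf f$ into $2^k(F_{k+1}\mathbf f+F_k\mathbf g)$. The class of the end point has intersection number $1$ with $\mathbf f$ and $0$ with $\mathbf g$. Hence $\pi_k=2^kF_{k+1}$.
\end{proof}

\section{Conclusion and Future Work}

We have determined the algebraic degree of the Steiner tree for every full topology in every dimension $d\geq3$, and that of the shortest path through any number of lines in $\R^3$. Both come from one rule for counting common normals.

We have not determined the Galois groups. If they are full symmetric groups, an exact algorithm for either problem must at some step extract a root of a polynomial of exponential degree. It would also be interesting to know which topology has the largest degree for given $N$ and $d$, and to treat closed polygons through lines, which cannot be separated by cutting one edge.

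\end{document}
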